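\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{Th}{Theorem}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Prob}[Th]{Problem}
\newtheorem{example}{Example}
\newcommand{\gf}{{\mathbb F}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\tr}{{\rm Tr}}

\begin{document}
\title{Quadratic functions with two-to-one derivatives and three-weight binary codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A function on $\gf_{2^n}$ is almost perfect nonlinear (APN) if its derivatives in all nonzero directions are two-to-one. We classify the APN polynomials $\sum_{0\le i<j\le r}c_{ij}x^{2^i+2^j}$ with $n\ge 4r+3$ in two situations: (1) $n$ is arbitrary and the coefficients lie in $\gf_2$; and (2) the coefficients are arbitrary and $n$ has no prime factor less than $r/2$, as happens when $n$ is prime. All of them are extended affine equivalent to Gold functions. This proves the Aubry--McGuire--Rodier conjecture on exceptional APN functions for quadratic polynomials over $\gf_2$ of every degree. For odd $n$, it shows that the Gold codes are the only three-weight $[2^n-1,2n,2^{n-1}-2^{(n-1)/2}]$ codes that these polynomials produce. For arbitrary $n$ and arbitrary coefficients the same classification holds unless an explicit quotient of two coefficients is a power non-residue. That case is left open.
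\end{abstract}

\section{Introduction}

Let $q=2^n$ and let $\tr$ be the absolute trace of $\gf_q$. A polynomial $f\in\gf_q[x]$ with $f(0)=0$ defines the binary linear code
$$\mathcal{C}_f=\left\{(\tr(ax+bf(x)))_{x\in\gf_q^*}: a,b\in\gf_q\right\}.$$
Li, Li, Helleseth and Qu \cite{LLHQ} obtained many codes of this form with few weights from quadratic and generalized quadratic two-to-one functions. One of their families has parameters $[2^n-1,2n,2^{n-1}-2^{(n-1)/2}]$ with $n$ odd, and it contains an optimal $[127,14,56]$ code. The non-affine part of the polynomial behind it is the square of a Gold monomial $x^{2^k+1}$. It is natural to ask which other quadratic polynomials reach these parameters.

By \cite{CCZ}, they are the quadratic \emph{almost perfect nonlinear} (APN) polynomials, that is, those for which $x\mapsto f(x+a)+f(x)$ is two-to-one for every $a\ne0$. In small dimensions they are abundant; millions of inequivalent ones are known for $n=8$ \cite{BLLPR}. The situation is expected to be very different when $n$ is large compared with the degree. A polynomial is \emph{exceptional APN} if it is APN on infinitely many extensions of its field of coefficients. Aubry, McGuire and Rodier \cite{AMR} conjectured that, up to equivalence, only the Gold and Kasami--Welch monomials have this property.

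The conjecture was proved for monomials by Hernando and McGuire \cite{HM}. It was proved in \cite{AMR} for odd degrees other than the Gold and Kasami--Welch numbers, and for polynomials of degree $2e$, $e$ odd, that have a term of odd degree. Rodier \cite{Rod} and Caullery \cite{Cau20,Cau} settled the degrees $12$ and $20$ and further cases of degree $4e$. Agrinsoni, Janwa and Delgado \cite{AJD} settled the degrees $2^k+1$. Quadratic polynomials have degree $2^b(2^k+1)$, and we know of no published result that treats these degrees in general when $b$ is large. For special shapes more is known: the APN polynomials $\sum_i c_ix^{2^i+1}$ are classified in \cite{BCCL}, and binomials are studied in \cite{BM}. The difficulty in general is that the leading term is itself exceptional, and the associated variety is non-reduced at infinity. Moreover, composition with additive permutations gives true examples such as $x^{12}+cx^3$ \cite{AMR}, which a proof has to recognize.

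In this paper we treat quadratic polynomials with any number of terms and of any degree. Suppose that the indices $i,j$ in the terms $x^{2^i+2^j}$ lie in an interval of length $r\le(n-3)/4$. We prove that an APN polynomial of this kind has the form
$$L\big(M(x)^{2^k+1}\big)+\text{(affine polynomial)},$$
with additive permutations $L$ and $M$, provided that one explicit condition on two coefficients holds. The condition is automatic if the coefficients are binary or if $n$ is prime. We therefore obtain the conjecture for all quadratic polynomials over $\gf_2$. We also obtain, in every prime dimension, a classification of the quadratic APN functions of degree at most $2^{(n-3)/4}$. We do not manage to remove the condition in general.

The proof studies the Galois action on the roots of the polar form of $f$. This point of view comes from the theory of exceptional polynomials \cite{FGS}, and it was applied to scattered polynomials in \cite{FM}. The new step is to show that the roots which stay bounded at $x=0$ form an invariant subspace, and that this subspace is cut out by a smaller polar form. This allows us to split off $L$. No classification of finite groups is needed.

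Section 2 collects definitions and two lemmas. Section 3 states the classification and reduces it to a special class of forms. Section 4 decomposes these forms, Section 5 applies the result to codes, and Section 6 concludes the paper.

\section{Preliminaries}

Throughout, $F=\gf_q$ with $q=2^n$, and $\Fb$ is an algebraic closure of $F$. A polynomial is \emph{additive} if it has the form $\sum_i a_ix^{2^i}$, and \emph{affine} if it is additive up to a constant. An additive polynomial over $F$ permutes $F$ if and only if it has no root in $F^*$.

\subsection{Quadratic functions and their forms}

We call
\begin{equation}\label{form}
B(x,y)=\sum_{i,j\ge0}c_{ij}x^{2^i}y^{2^j}\in F[x,y]
\end{equation}
\emph{alternating} if $c_{ij}=c_{ji}$ and $c_{ii}=0$ for all $i,j$. Its \emph{rows} are $R_i(y)=\sum_jc_{ij}y^{2^j}$, so that
$$B=\sum_ix^{2^i}R_i(y)=\sum_jR_j(x)y^{2^j}.$$
Its \emph{gaps} are the numbers $|j-i|$ with $c_{ij}\neq0$. A \emph{form} is an alternating polynomial with $R_0\ne0$, and its \emph{width} $r$ is defined by $\deg_yB=2^r$. The Gold forms are $\Gamma_k=xy^{2^k}+x^{2^k}y$ with $k\ge1$.

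A \emph{quadratic} polynomial is
$$f(x)=\sum_{i<j}c_{ij}x^{2^i+2^j}+\text{(affine polynomial)},$$
where some $c_{ij}\ne0$. If $i_0$ is the smallest index that occurs, then the sum is the $2^{i_0}$-th power of a sum of the same shape with smallest index $0$. Passing to that sum changes neither the APN property nor the conclusions below, so we always assume $i_0=0$. Then the polar form
$$B(x,y)=f(x+y)+f(x)+f(y)+f(0)$$
is the form \eqref{form}, and its width is called the width of $f$. The polynomial $f$ is APN on $F$ if and only if
\begin{equation}\label{APN}
B(a,b)\neq0\quad\text{for all distinct } a,b\in F^*.
\end{equation}
A form satisfying \eqref{APN} is called an \emph{APN form}.

To a form $B$ we attach the integers
$$K=\text{the largest gap},\qquad J=\max\{j:c_{0j}\ne0\},\qquad I=\min\{i:c_{i,i+K}\neq0\}.$$
Thus $1\le J\le K$ and $I+K\le r$. If $J<K$, then $I\ge1$ and we put
$$g=\gcd(I,K-J),\qquad \delta=c_{0J}/c_{I,I+K}.$$
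We call $B$, or $f$, \emph{obstructed} if $J<K$ and $\delta$ is not a $(2^g-1)$-th power in $F$.

\subsection{Absolutely irreducible factors and Galois orbits}

Every form is divisible by $x$, $y$ and $x+y$. The Frobenius map $a\mapsto a^q$, applied to coefficients, permutes its irreducible factors over $\Fb$. We always consider factors up to scalars.

\begin{Lemma}\label{weil}
Let $B$ be an APN form of width $r$, and let $n\ge4r+3$. Then the Frobenius map fixes no irreducible factor of $B$ over $\Fb$ other than $x$, $y$ and $x+y$.
\end{Lemma}

\begin{proof}
A fixed factor $\varphi$ can be scaled to lie in $F[x,y]$. Its degree $D$ is at most $3\cdot2^{r-1}$, so $D^2\le\sqrt q$. An absolutely irreducible projective plane curve of degree $D$ over $F$ has at least $q+1-(D-1)(D-2)\sqrt q$ rational points \cite{AP}. This number exceeds $(3D-2)\sqrt q>4D$. If $\varphi$ is none of $x,y,x+y$, then at most $4D$ of the points lie on these three lines or at infinity. Any other point contradicts \eqref{APN}.
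\end{proof}

Let $V$ be the set of roots of $B(x,y)$, regarded as a polynomial in $y$ over $\Fb(x)$. Since $\partial B/\partial y=R_0(x)\ne0$, the roots are simple. They form an $\gf_2$-space of dimension $r$ which contains $x$. Let $G$ be the absolute Galois group of $\Fb(x)$. Let $\sigma$ be an automorphism of the separable closure of $\Fb(x)$ that fixes $x$ and induces the Frobenius map on $\Fb$.

The map $\sigma$ normalizes $G$, and both act linearly on $V$. The $G$-orbits on $V$ are the root sets of the irreducible factors of $B$ over $\Fb$ that involve $y$. The map $\sigma$ permutes the orbits as the Frobenius map permutes the factors. The orbits $\{0\}$ and $\{x\}$ belong to the factors $y$ and $x+y$.

\begin{Lemma}\label{orbits}
Under the hypotheses of Lemma \ref{weil}, the following hold.
\begin{enumerate}[(1)]
\item If $v\in V$, $\tau\in\sigma G$ and $\tau v\in Gv$, then $v\in\{0,x\}$.
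\item If a $\sigma$-stable subset $X$ of $V$ contains $0$, $x$ and a further $G$-orbit $O$, then $|X|\ge2|O|+2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (1), the orbit $Gv$ is $\sigma$-stable, and Lemma \ref{weil} applies. In (2), the orbit $\sigma O\subseteq X$ differs from $O$ by (1), and it has the same size.
\end{proof}

\section{Quadratic APN functions of small width}

Our main result is the following.

\begin{Th}\label{main}
Let $f\in\gf_{2^n}[x]$ be a quadratic polynomial of width $r$, where $n\ge4r+3$, and suppose that $f$ is not obstructed. Then $f$ is APN on $\gf_{2^n}$ if and only if
\begin{equation}\label{gold}
f(x)=L\big(M(x)^{2^k+1}\big)+A(x),
\end{equation}
where $\gcd(k,n)=1$, $L$ and $M$ are additive polynomials that permute $\gf_{2^n}$, and $A$ is affine.
\end{Th}

The proof is completed in Section 4. We first record the two principal cases.

\begin{Cor}\label{cases}
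Let $f\in\gf_{2^n}[x]$ be a quadratic polynomial of width $r$ that is APN on $\gf_{2^n}$, where $n\ge4r+3$. Then $f$ has the form \eqref{gold} in each of the following cases:
\begin{enumerate}[(1)]
\item all $c_{ij}$ lie in $\gf_2$;
\item $n$ has no prime factor less than $r/2$, for instance $n$ is prime.
\end{enumerate}
In particular, the Aubry--McGuire--Rodier conjecture holds for all quadratic polynomials over $\gf_2$.
\end{Cor}

\begin{proof}
Suppose that $f$ is obstructed. Then $\delta\ne1$, which excludes (1). Also $\gcd(2^g-1,2^n-1)>1$, so $n$ has a prime factor at most $g$. Since $2g\le I+K-J\le r-1$, this excludes (2). Hence Theorem \ref{main} applies. An exceptional APN polynomial over $\gf_2$ is APN on fields with $n\ge4r+3$, and on each of them it is equivalent to a Gold function by (1).
\end{proof}

The next proposition is the only place where we use that $f$ is not obstructed. Its proof is a weighted version of the argument with a reduced component in \cite[Lemma 2.1]{AMR}.

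\begin{Prop}\label{flush}
Let $B$ be an APN form of width $r$ that is not obstructed, and let $n\ge4r+3$. Then $J=K$.
\end{Prop}

\begin{proof}
Suppose that $J<K$, and put
$$\rho=\frac{2^{I+K}-2^J}{2^I-1}>2^K.$$
Give $x$ the weight $\rho$ and $y$ the weight $-1$. The terms of $B$ with indices $(0,J)$ and $(I,I+K)$ both have weight $w=\rho-2^J$. Every other term, with indices $(i,j)$, has larger weight:
\begin{itemize}
\item if $i=0$, then $j<J$;
\item if $j-i=K$, then $i>I$, and the weight $2^i(\rho-2^K)$ increases with $i$;
\item if $i\ge1$ and $j-i<K$, then the weight is at least $2(\rho-2^{K-1})>\rho>w$.
\end{itemize}
The greatest common divisor of $2^I-1$ and $2^{I+K}-2^J$ is $2^g-1$. Hence the part of $B$ of least weight is
$$c_{I,I+K}\,xy^{2^J}\big(m^{2^g-1}+\delta\big),\qquad m=x^ay^b,$$
for some coprime positive integers $a,b$.

By hypothesis there is $\zeta\in F^*$ with $\zeta^{2^g-1}=\delta$. The polynomial $m+\zeta$ is absolutely irreducible and divides the above expression exactly once. Taking parts of least weight is multiplicative. So exactly one irreducible factor $\varphi$ of $B$ has its part of least weight divisible by $m+\zeta$. By uniqueness, the Frobenius map fixes $\varphi$. The parts of least weight of $x$, $y$ and $x+y$ are monomials, so $\varphi$ is none of these. This contradicts Lemma \ref{weil}.
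\end{proof}

\section{Decomposition of APN forms with $J=K$}

In Subsections 4.1--4.3, $B$ is an APN form of width $r$ with $J=K$, and $n\ge4r+3$. Its \emph{radical} is
$$N=\{a\in\Fb: B(a,y)=0 \text{ as a polynomial in } y\}.$$
This is a finite $\gf_2$-space, because $R_0$ vanishes on it. According to $N$ and $K$, we distinguish three cases.

\subsection{The case $N\ne\{0\}$}

\begin{Prop}\label{stripM}
If $N\ne\{0\}$, then $B=B_1(M(x),M(y))$, where $M\in F[x]$ is additive and permutes $F$, and $B_1$ is an APN form of smaller width that also satisfies $J=K$.
\end{Prop}

\begin{proof}
The space $N$ is stable under the Frobenius map. So $M(x)=\prod_{a\in N}(x+a)$ is a separable additive polynomial over $F$, of degree $2^m$ say, with $m\ge1$. By \eqref{APN}, $M$ has no root in $F^*$.

An additive polynomial that vanishes on $N$ is an additive polynomial in $M$. Applying this in $y$ gives $B=\sum_jS_j(x)M(y)^{2^j}$. By the uniqueness of this expansion, each $S_j$ is additive and vanishes on $N$. Hence $B=B_1(M(x),M(y))$ with $B_1$ alternating. As $M$ permutes $F$, the polynomial $B_1$ satisfies \eqref{APN}.

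Both the coefficient of $x$ and the coefficient of $x^{2^m}$ in $M$ are nonzero. It follows that $B_1$ is a form, and that its parameters satisfy $r=r_1+m$, $J=J_1+m$ and $K=K_1+m$.
\end{proof}

\subsection{The case $N=\{0\}$ and $K<r$}

Embed $V$ in an algebraic closure $\Omega$ of $\Fb((x))$, with absolute value $|x|<1$ and valuation ring $\mathcal O$. Put
$$U=V\cap\mathcal O.$$
The polynomial $B(x,y)/x$ has coefficients in $\mathcal O$, and its reduction $R_0(y)$ has degree $2^J=2^K$. Hence $U$ is a subspace of dimension $K$. It contains $x$.

\begin{Lemma}\label{coset}
If $v\in V\setminus U$, then $v+U\subseteq Gv$.
\end{Lemma}

\begin{proof}
Since $|v|>1$ and all gaps are at most $K=J$, we have
$$|R_0(v)|=|v|^{2^K},\qquad |R_i(v)|\le|v|^{2^{i+K}}=|R_0(v)|^{2^i}.$$
Put $\varepsilon=x/R_0(v)$, so that $|\varepsilon|<|x|$. Let $T$ and $Z$ be indeterminates. As $B(x,v)=0$,
$$x^{-1}B(x+\varepsilon T,v+Z)=x^{-1}B(x,Z)+\sum_ix^{-1}\varepsilon^{2^i}R_i(v)T^{2^i}+x^{-1}B(\varepsilon T,Z).$$
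The first term on the right reduces to $R_0(Z)$, and the last one reduces to $0$. In the sum, the coefficient of $T$ is $1$, and for $i\ge1$ the coefficient of $T^{2^i}$ has absolute value at most $|x|^{2^i-1}<1$. So the left side lies in $\mathcal O[T,Z]$ and reduces to the irreducible polynomial $T+R_0(Z)$.

Write $B=\prod_\nu\varphi_\nu$ with $\varphi_\nu$ irreducible over $\Fb$. Scale each $\varphi_\nu(x+\varepsilon T,v+Z)$ so that it lies in $\mathcal O[T,Z]$ and has nonzero reduction. The product of these reductions is a nonzero constant times $T+R_0(Z)$. Thus all the factors but one reduce to nonzero constants, and they have no zero in $\mathcal O^2$. The zeros $(T,Z)=(0,u)$ with $u\in U$ therefore all belong to the remaining factor. So the elements of $v+U$ are roots of a single $\varphi_\nu$.
\end{proof}

\begin{Lemma}\label{invariant}
The subspace $U$ is stable under $G$ and $\sigma$.
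\end{Lemma}

\begin{proof}
Let $\tau\in\sigma G$. The kernel $S$ of the linear map
$$V\to V/U,\qquad v\mapsto\tau v+v,$$
has dimension at least $\dim U$. If some $v\in S$ were outside $U$, then Lemma \ref{coset} would give $\tau v\in v+U\subseteq Gv$, contrary to Lemma \ref{orbits}(1). Hence $S=U$, which means that $\tau U=U$. This holds for every $\tau\in\sigma G$, and the lemma follows.
\end{proof}

\begin{Prop}\label{stripL}
If $N=\{0\}$ and $K<r$, then $B=L(B_0(x,y))$, where $L\in F[x]$ is additive and permutes $F$, and $B_0$ is an APN form of width $K$ that also satisfies $J=K$.
\end{Prop}

\begin{proof}
Since $N=\{0\}$, the only irreducible factor of $B$ that does not involve $y$ is $x$. It is a simple factor because $R_0\ne0$. So $B$ is squarefree. By Lemma \ref{invariant}, each of the other irreducible factors has either all or none of its roots in $U$. We call it \emph{inner} or \emph{outer} accordingly. Let $B_0$ be the product of $x$ and the inner factors. As $\sigma U=U$, we may take $B_0\in F[x,y]$. It has the shape
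$$B_0=a(x)\prod_{u\in U}(y+u),$$
so it is additive in $y$, of degree $2^K$.

We first show that $B_0$ is symmetric. Let $\varphi$ be an outer factor, of total degree $D$. By Lemma \ref{coset}, its root set is a union of cosets of $U$. Hence $D\ge2^K$, and $\varphi(x,y+x)$ is proportional to $\varphi(x,y)$. The homogeneous part of $\varphi$ of degree $D$ is then divisible by $y$ and by $x+y$ to the same exact power $e$. So $2e\le D$, and
$$\deg_x\varphi\ge D-e\ge2^{K-1}.$$
Thus $\varphi(y,x)$ is an irreducible factor of $B$, different from $y$ and $x+y$, whose orbit has at least $2^{K-1}$ elements. By Lemma \ref{orbits}(2) with $X=U$, this orbit is not contained in $U$. So $\varphi(y,x)$ is outer.

Interchanging $x$ and $y$ therefore permutes the outer factors, and $B_0(y,x)=cB_0(x,y)$ for a constant $c$. Here $c^2=1$, so $c=1$. Now $B_0$ is symmetric, additive in $y$ and divisible by $x+y$, and so it is alternating. Its row $R_0'$ of index $0$ is the reduction of $B_0/x$. This is nonzero, and it has degree $2^K$ because all the roots lie in $\mathcal O$. Hence $B_0$ is a form of width $K$ with $J=K$.

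We next claim that every alternating polynomial $C$ that is divisible by $B_0$, and has all its gaps at most $K$, is an additive polynomial in $B_0$ over $F$. This is clear for $C=0$, and we use induction on $\deg_yC$. The row of index $0$ of $C$ is divisible by $R_0'$ and has degree at most $2^K$. So it equals $\lambda R_0'$ with $\lambda\in F$. The index $0$ does not occur in $C+\lambda B_0$. Hence
$$C+\lambda B_0=C_1^2,$$
where $C_1$ is alternating and has all its gaps at most $K$. Since $B_0$ is squarefree, it divides $C_1$. Since $\deg_yC\ge2^K$, we have $\deg_yC_1<\deg_yC$. The claim follows.

In particular $B=L(B_0)$ with $L$ additive, and then $B_0$ satisfies \eqref{APN}. Suppose that $L(\kappa)=0$ for some $\kappa\in F^*$. Then $B_0+\kappa$ divides $B$, and its roots form a coset of $U$ other than $U$. This coset is stable under $G$ and $\sigma$, and it is a single $G$-orbit by Lemma \ref{coset}. This contradicts Lemma \ref{orbits}(1). So $L$ permutes $F$.
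\end{proof}

\subsection{The case $N=\{0\}$ and $K=r$}

Here $c_{0r}\ne0$. We first reduce to total degree $2^r+1$.

\begin{Lemma}\label{top}
If $N=\{0\}$ and $K=r$, then $R_r(x)=c_{0r}x$.
\end{Lemma}

\begin{proof}
The polynomial $R_r$ is separable, so it suffices to show that it has no root $a\ne0$ in $\Fb$. Suppose that it has one. As $a\notin N$, the polynomial $B(a,y)$ is nonzero, of degree $2^\ell$ with $\ell<r$. Consider
$$\widetilde B(x,z)=z^{2^r}B(x,1/z)=R_r(x)+\sum_{j<r}R_j(x)z^{2^r-2^j}.$$
It is the product of the polynomials $\widetilde\varphi=z^{\deg_y\varphi}\varphi(x,1/z)$, where $\varphi$ runs through the irreducible factors of $B$.

At $(a,0)$, the polynomial $\widetilde B$ vanishes and $\partial\widetilde B/\partial x=c_{0r}\ne0$. So exactly one $\widetilde\varphi$ vanishes there, and the corresponding $\varphi$ is neither $y$ nor $x+y$. Since $\widetilde B(a,z)$ vanishes to order $2^r-2^\ell$ at $z=0$, so does $\widetilde\varphi(a,z)$. Hence $\deg_y\varphi\ge2^{r-1}$. This contradicts Lemma \ref{orbits}(2) with $X=V$.
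\end{proof}

Polynomials of degree $2^r+1$ are the subject of \cite[Section 3]{AMR} and \cite{AJD}. From these papers we take the idea of using the difference between the two highest degrees. For completeness we give a direct proof of the case that we need.

\begin{Prop}\label{golddeg}
If $N=\{0\}$ and $K=r$, then $B=c_{0r}\Gamma_r$ and $\gcd(r,n)=1$.
\end{Prop}

\begin{proof}
Put $s=2^r$, and scale $B$ so that $c_{0r}=1$. By Lemma \ref{top}, $B=\Gamma_r+H$, where $H$ is alternating and has all its indices less than $r$. The homogeneous part of $B$ of highest degree is
$$\Gamma_r=x\prod_{\lambda\in\gf_s}(y+\lambda x).$$
For $\lambda\in\gf_s$, let $\varphi_\lambda$ be the unique irreducible factor of $B$ whose highest homogeneous part is divisible by $y+\lambda x$. Every irreducible factor other than $x$ is some $\varphi_\lambda$, and its degree equals its degree in $y$. The Frobenius map sends $\varphi_\lambda$ to $\varphi_{\lambda^q}$. So Lemma \ref{weil} gives $\gf_s\cap F=\gf_2$, that is, $\gcd(r,n)=1$.

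Suppose that $H\ne0$. Let $d$ be the greatest common divisor of the gaps of $B$, and put $E=\gf_{2^d}$. Then $d$ is a proper divisor of $r$, and
$$\deg H\le2^{r-1}+2^{r-1-d}.$$
The polynomial
$$B(x,\lambda x)=\sum_{i<j}c_{ij}\big(\lambda^{2^i}+\lambda^{2^j}\big)x^{2^i+2^j}$$
is zero if and only if $\lambda\in E$. In that case $\varphi_\lambda=y+\lambda x$.

Let $\lambda\in\gf_s\setminus E$. Then $B(x,\lambda x)=H(x,\lambda x)\ne0$, and every irreducible factor other than $\varphi_\lambda$ keeps its degree under the substitution $y=\lambda x$. Therefore
\begin{equation}\label{big}
\deg\varphi_\lambda\ge s+1-\deg H>\frac s2-\frac{s}{2^{d+1}}.
\end{equation}
Let $t$ be the number of distinct factors $\varphi_\lambda$ with $\lambda\notin E$. Their degrees add up to $s-2^d$. By \eqref{big} we have $1\le t\le3$, and $t\le2$ if $d\ge2$. The Frobenius map fixes none of these factors. So $t\in\{2,3\}$, and they are permuted cyclically.

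\textbf{Case 1:} $t=3$. Then $d=1$. The $r$-th power of the Frobenius map fixes every $\lambda\in\gf_s$, so $3$ divides $r$ and $\gf_8\subseteq\gf_s$. The substitutions $(x,y)\mapsto(x,x+y)$ and $(x,y)\mapsto(y,x)$ preserve $B$ and commute with the Frobenius map. On the three factors, each of them induces a permutation of order at most $2$ that commutes with a $3$-cycle. Such a permutation is trivial. Hence
$$\varphi_\lambda=\varphi_{\lambda+1}=\varphi_{1/\lambda}\qquad\text{for }\lambda\in\gf_s\setminus\gf_2.$$
The maps $\lambda\mapsto\lambda+1$ and $\lambda\mapsto1/\lambda$ generate a group that is transitive on $\gf_8\setminus\gf_2$. So $\varphi_{\lambda^q}=\varphi_\lambda$ for $\lambda\in\gf_8\setminus\gf_2$, which is a contradiction.

\textbf{Case 2:} $t=2$. Now $V\setminus Ex$ consists of two orbits $O$ and $\sigma O$, each of size $2^{d-1}(2^{r-d}-1)$. The group $G$ fixes $Ex$ pointwise, so translations by elements of $Ex$ permute these two orbits. Since $2^d$ does not divide $|O|$, their common stabilizer $W$ has index $2$ in $Ex$. The subspace $W$ is $\sigma$-stable.

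Work in $V/W$, and let $e$ be the nonzero element of $Ex/W$. It is fixed by $\sigma$. The image $\overline O$ of $O$ has odd size $2^{r-d}-1$, and $\sigma\overline O=\overline O+e$. The sum $w$ of the elements of $\overline O$ is fixed by $G$ and satisfies $\sigma w=w+e$. Thus $w\notin\{0,e\}$, and $w$ lies in one of the orbits $\overline O$ and $\sigma\overline O$. That orbit must be a single point, so $r-d=1$. As $d$ divides $r$, we get $r=2$, $d=1$ and $|O|=1$. This contradicts \eqref{big}.

Both cases are impossible, and so $H=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

If $\gcd(k,n)=1$, then $\Gamma_k$ satisfies \eqref{APN}. Hence every polynomial \eqref{gold} is APN.

Conversely, let $f$ be APN, with polar form $B$. By Proposition \ref{flush} we have $J=K$. We show by induction on the width that every APN form with $J=K$ and $n\ge4r+3$ can be written as
$$L\big(\Gamma_k(M(x),M(y))\big),$$
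with $k,L,M$ as in the theorem. If $N=\{0\}$ and $K=r$, this is Proposition \ref{golddeg}. Otherwise, Proposition \ref{stripM} or \ref{stripL} obtains $B$ from such a form of smaller width by composition with an additive permutation, and the induction hypothesis applies.

It follows that $f(x)+L(M(x)^{2^k+1})$ has polar form zero. Hence it is affine. \hfill$\square$

\begin{Rem}
\emph{Raising a function on $\gf_{2^n}$ to the power $2^t$ shifts its indices cyclically modulo $n$. So let $n$ be prime, and let $f$ be a quadratic APN function that is not extended affine equivalent to a Gold function. By Corollary \ref{cases}, in no equivalent representation of $f$ do the indices fit into $\lfloor(n-3)/4\rfloor+1$ consecutive residues modulo $n$. Some restriction on the width is necessary, as the APN function $x^3+\tr(x^9)$ of \cite{BCL} shows.}
\end{Rem}

\section{Binary linear codes from quadratic functions of small width}

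Let $f$ be quadratic with $f(0)=0$, and put $W_f(a,b)=\sum_{x\in F}(-1)^{\tr(ax+bf(x))}$. The codeword of $\mathcal C_f$ indexed by $(a,b)$ has weight $2^{n-1}-\frac12W_f(a,b)$. If the bilinear form $\tr(bB(x,y))$ on $F$ has a kernel of dimension $h$, then $h\equiv n\pmod2$ and $W_f(a,b)\in\{0,\pm2^{(n+h)/2}\}$ for all $a$.

\begin{Th}\label{codes}
Let $n$ be odd, and let $f\in\gf_{2^n}[x]$ be a quadratic polynomial of width $r\le(n-3)/4$ with $f(0)=0$. Suppose that $f$ is not obstructed, for instance that $n$ is prime or $f\in\gf_2[x]$. Then exactly one of the following holds.
\begin{enumerate}[(1)]
\item $\mathcal C_f$ is equivalent to the Gold code $\mathcal C_{x^{2^k+1}}$ for some $k$ coprime to $n$. It has dimension $2n$, nonzero weights $2^{n-1}$ and $2^{n-1}\pm2^{(n-1)/2}$, and dual distance $5$.
\item $\mathcal C_f$ has dual distance $3$. Moreover, its dimension is less than $2n$, or its minimum distance is at most $2^{n-1}-2^{(n+1)/2}$.
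\end{enumerate}
\end{Th}

\begin{proof}
If $f$ is APN, then it has the form \eqref{gold} with $A$ additive. The permutation $x\mapsto M(x)$ of the coordinates carries $\mathcal C_f$ to the Gold code, whose parameters are well known \cite{Gold,CCZ}.

Suppose that $f$ is not APN. Then $f(u)+f(v)+f(u+v)=0$ for some distinct $u,v\in F^*$, which gives a dual codeword of weight $3$. There is none of weight $1$ or $2$.

For $u\in F^*$, the number of $b\in F$ with $\tr(bB(u,y))=0$ for all $y\in F$ equals the size of the kernel of $y\mapsto B(u,y)$ on $F$. This size is at least $2$, and it is larger for some $u$. So there are more than $q-1$ such pairs $(u,b)$ with $u,b\ne0$. Hence some $b\neq0$ has $h>1$, and then $h\ge3$ because $n$ is odd.

If $h=n$, then $\tr(bf(x))$ is linear, and $\dim\mathcal C_f<2n$. Otherwise, since $\sum_aW_f(a,b)=q>0$, some $a$ has $W_f(a,b)=2^{(n+h)/2}$. The corresponding codeword is nonzero and has weight at most $2^{n-1}-2^{(n+1)/2}$.
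\end{proof}

\begin{example}
Let $n=31$. There are $2^{868}-1$ nonzero polynomials $\sum_{0\le i<j\le7}c_{ij}x^{2^i+2^j}$ over $\gf_{2^{31}}$. If one of them gives a code of dimension $62$ and minimum distance greater than $2^{30}-2^{16}$, then that code is equivalent to a Gold code.
\end{example}

\begin{example}
For $f=x^3+ux^{36}$ with $u\ne0$ we have $r=5$, $J=1$, $K=3$, $I=2$ and $g=2$. So $f$ is obstructed exactly when $u$ is not a cube. The APN binomials of this shape on $\gf_{2^{10}}$ found in \cite{EKP} are obstructed. They also lie outside the range $n\ge4r+3$.
\end{example}

Our method does not cover obstructed polynomials, because the estimate in Lemma \ref{coset} needs $J=K$. By Theorem \ref{main}, a negative answer to the following problem would prove the Aubry--McGuire--Rodier conjecture for quadratic polynomials over all finite fields of characteristic $2$.

\begin{Prob}
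Can an obstructed quadratic polynomial of width $r$ be APN on $\gf_{2^n}$ with $n\ge4r+3$?
\end{Prob}

\section{Conclusion}

We classified the quadratic APN polynomials of width at most $(n-3)/4$ that are not obstructed. This includes all such polynomials with binary coefficients, and all such polynomials in prime dimension. Each of them is a Gold function composed with additive permutations, up to affine terms. As a result, the Aubry--McGuire--Rodier conjecture holds for quadratic polynomials over $\gf_2$, and in this range the Gold codes are the only codes $\mathcal C_f$ with dual distance $5$. Obstructed polynomials and non-quadratic polynomials are not treated here.

\end{document}
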